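\documentclass[journal,twoside]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\hgt}{{\operatorname{ht}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title{Niho Bent Functions and o-Monomials of Fixed Algebraic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glynn conjectured in 1983 that every o-monomial over $\F_{2^m}$ defines a
translation, Segre or Glynn hyperoval. This was known for algebraic degree at
most three. We prove it for every fixed algebraic degree $w$ and all
sufficiently large $m$, and we list the exponents. For $w\geq 4$, there are
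exactly two o-monomials of degree $w$ if $\gcd(w,m)=1$ and none otherwise,
and both define translation hyperovals. This also determines, for large $m$,
the Niho bent functions that arise from a single monomial of bounded algebraic
degree.
\end{abstract}

\begin{IEEEkeywords}
Algebraic degree, bent function, Glynn's conjecture, hyperoval, Niho bent
function, o-monomial.
\end{IEEEkeywords}

\section{Introduction}
Bent functions \cite{Ro76} are the Boolean functions of $2m$ variables that
lie farthest from the affine ones. A general classification is out of reach,
so one tries to describe the members of natural families. One such family is
Dillon's class $H$ \cite{Di74}, which appears in univariate form as the Niho
bent functions of Dobbertin \emph{et al} \cite{Do06}. Carlet and Mesnager
\cite{CaMe11} showed that these functions correspond to o-polynomials, and thus
to hyperovals in the Desarguesian plane of order $2^m$.

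Budaghyan, Kholosha, Carlet and Helleseth \cite{BKCH} found how each term of an
o-polynomial contributes to the univariate form, and they made the coefficients
explicit for quadratic and cubic o-monomials. Every known monomial hyperoval
comes from an o-monomial of algebraic degree at most three. Glynn \cite{Gl83}
conjectured that there are no other monomial hyperovals. The same problem is
equivalent to classifying the $2$-to-$1$ binomials \cite{KoKy}.

Two kinds of partial results are available. Cherowitzo and Storme
\cite{ChSt98} confirmed the conjecture for exponents with two binary ones, and
Vis \cite{Vi10} for exponents with three. In the other direction, Hernando and
McGuire \cite{HeMc12} proved the conjecture of Segre and Bartocci that a
\emph{fixed} exponent works for infinitely many $m$ only if it is $6$ or a
power of $2$. Zieve \cite{Zi15} gave a shorter proof, and Caullery and Schmidt
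\cite{CaSc15} classified all o-polynomials of ordinary degree below
$2^{m/4-1}$. These methods rest on Weil's bound and do not reach exponents as
large as those of Glynn, which depend on $m$.

In this paper, we prove that for every $w$ there is $m_0(w)$ such that Glynn's
conjecture holds for all exponents with $w$ binary ones when $m\geq m_0(w)$
(Theorem~\ref{th:main}). The positions of the ones are arbitrary and may vary
with $m$ in any way. Hence no new infinite family of o-monomials can be written
as a product of a fixed number of field automorphisms. The earlier
classifications are not used in the proof. Our bound $m_0(w)$ is not explicit,
and the conjecture remains open when the degree grows with $m$.

We start, as did \cite{ChSt98,Vi10}, from the binary digit criterion of
\cite{Gl83}. Carries in binary addition were also used in \cite{EHKX} to
compute $2$-ranks for the known families. We replace the cyclic group of digit
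positions by a limit group and construct periodic patterns in it that violate
the criterion. The Segre and Glynn exponents emerge as the exceptions to this
construction. One case is excluded with a theorem of Hrushovski
\cite{Hr04,Va18}, combined with an orbit count familiar from the theory of
exceptional polynomials \cite{FGS93}. The paper is organized as follows.
Section~\ref{sec:prelim} contains the notation and the passage to the limit.
Section~\ref{sec:strings} shows how to assemble periodic patterns from finite
ones. The two types of limits are analyzed in Sections~\ref{sec:pos}
and~\ref{sec:neg}, and the classification is completed in
Section~\ref{sec:main}.

\section{Notation and Preliminaries}
\label{sec:prelim}
Throughout, $q=2^m$, $\Z_m=\Z/m\Z$ and $\N=\{0,1,\dots\}$. For integers $a,b$,
the set $\{a,\dots,b\}$ is denoted by $[a,b]$.

\subsection{o-Monomials and Niho Bent Functions}
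\label{ssec:list}
An integer $k\in[1,q-2]$ is an \emph{o-exponent} if $z^k+bz$ is $2$-to-$1$ on
$\F_q$ for every $b\in\F_q^*$. Equivalently, $\Tr_m(x^{q-k}y^k)$ is bent, where
$\Tr_m$ is the absolute trace \cite{CaMe11}. The \emph{digits} of $k$ are the
positions, taken in $\Z_m$, of the ones in its binary expansion. Their number
$w$ is the \emph{weight} of $k$, that is, the algebraic degree of $z^k$.

We use the following standard facts \cite{Gl83,EHKX}. If $k$ is an o-exponent
then $k$ and $k-1$ are coprime to $q-1$, and
\begin{equation}
\label{eq:slope}
z\mapsto(1+z^k)/(1+z)
\end{equation}
maps $\F_q\setminus\{1\}$ bijectively onto $\F_q^*$. The residues $1-k$ and
$1/k$ modulo $q-1$ are also o-exponents and give equivalent hyperovals. The
power $2^i$ is an o-exponent if and only if $\gcd(i,m)=1$, and it gives a
\emph{translation} hyperoval. The following residues are known to be
o-exponents.
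\begin{enumerate}
\item $k=2^m-2^{m-w}$ with $\gcd(w,m)=1$.
\item $k=2^i+2^{2i}+\dots+2^{wi}$ with $wi\equiv1\pmod m$.
\item $k=6$ with $m$ odd (Segre).
\item $k=2^i+2^{2i}$ with $4i\equiv1\pmod m$ (Glynn).
\item $k=3\cdot2^i+4$ with $2i\equiv1\pmod m$ (Glynn).
\end{enumerate}
The first two are $1-2^{-w}$ and $2^i/(2^i-1)$, so they give translation
hyperovals.

\subsection{Binary Carries in an Abelian Group}
A \emph{triple} $(\Gamma,g,E)$ consists of an abelian group $\Gamma$, an element
$g$ of infinite order and a set $E$ of $w$ elements, called \emph{digits}, such
that $E$ and $g$ generate $\Gamma$. The cosets of $\gen g$ are called
\emph{rows}.

Let $I\subset\Gamma$ be finite. Each point $x\in I$ puts one \emph{chip} at
every position of $x+E$. Replace two chips at $y$ by one chip at $y+g$ for as
long as possible, and denote the set of occupied positions by $kI$. Thus every
row is read as a binary number, and $kI$ plays the role of the set of digits of
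$k\sum_{x\in I}2^x$. Formally, if $n_I(y)$ is the initial number of chips at
$y$, let $c_I$ be the finitely supported function satisfying
\begin{equation}
\label{eq:carry}
c_I(y)=n_I(y)+\lfloor c_I(y-g)/2\rfloor\enspace.
\end{equation}
Then $kI=\{y: c_I(y)\text{ is odd}\}$. The number $c_I(y)$ depends only on the
chips in $y-\N g$. It is nondecreasing in $I$, is less than $2w$, and vanishes
outside $I+E+[0,w]g$.

For infinite $I$, define $c_I(y)$ as the maximum of $c_J(y)$ over finite
$J\subset I$. Then (\ref{eq:carry}) still holds, and we define $kI$ as before.
A set $I$ is \emph{closed} if $I\subset kI$. A union of closed sets is closed
if their functions $c_I$ have pairwise disjoint supports.

\subsection{Limit Triples}
\begin{definition}
A triple is a \emph{limit triple} if there are o-exponents $k_\nu$ of weight $w$
over $\F_{2^{m_\nu}}$ and homomorphisms $\varphi_\nu:\Gamma\to\Z_{m_\nu}$ such
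that $\varphi_\nu(g)=1$, the set $\varphi_\nu(E)$ consists of the digits of
$k_\nu$, and every nonzero element of $\Gamma$ lies in only finitely many of the
kernels $L_\nu$.
\end{definition}

Any sequence of o-exponents of weight $w$ with $m_\nu\to\infty$ has a
subsequence that defines a limit triple. Indeed, map the basis of $\Z^{w+1}$ to
$1$ and the digits of $k_\nu$. By a diagonal argument, we may assume that each
vector is in the kernel either for almost all $\nu$ or for only finitely many.
The vectors of the first kind form a finitely generated subgroup, and $\Gamma$
is the quotient by it.

For large $\nu$, the map $\varphi_\nu$ is injective on any given finite set. In
particular, the torsion subgroup of $\Gamma$ is cyclic. If $\Gamma$ has rank one
then, for large $\nu$, we have $L_\nu=\gen{v_\nu}$, where $v_\nu$ tends to
infinity. The following is Glynn's criterion in this setting.

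\begin{lemma}
\label{le:glynn}
In a limit triple, the only closed $L_\nu$-invariant sets are $\emptyset$ and
$\Gamma$. Moreover, there is no nonempty finite closed set.
\end{lemma}

\begin{IEEEproof}
Drop the index $\nu$. For nonempty $J\subset\Z_m$, put $d_J=\sum_{j\in J}2^j$
and let $e_J\in[1,q-1]$ be congruent to $kd_J$. Suppose that $I$ is closed,
$L$-invariant, nonempty and proper. Then $c_I$ descends to $\Z_m$. Summing
(\ref{eq:carry}) with weights $2^y$ shows that $J=\varphi(I)$ is contained in
the set of digits of $e_J$. Take a minimal nonempty $J$ with this property,
so that $d_J<q-1$. By Lucas' theorem and minimality,
\[\sum_{s\in\F_q^*}\Big(\frac{(1+s)^k+1}{s}\Big)^{d_J}
=\sum_{\emptyset\neq J'\subset J}\binom{e_{J'}}{d_J}=1\enspace.\]
But the sum on the left is zero because (\ref{eq:slope}) is bijective.

Finally, if $I$ is finite, nonempty and closed then $I+L_\nu$ is closed and
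proper for large $\nu$.
\end{IEEEproof}

\section{Strings and Blocks}
\label{sec:strings}
Take finitely many pairs $(B_j,t_j)$, where $B_j\subset\Gamma$ is finite and
nonempty and $t_j\in\Gamma$. A \emph{string} is a set
$\bigcup_{n\in\Z}(x_n+B_{j_n})$ whose \emph{base points} satisfy
$x_{n+1}=x_n+t_{j_n}$.

\begin{lemma}
\label{le:close}
In a limit triple, suppose that all these strings are closed and that some
homomorphism $\mu:\Gamma\to\R$ is positive on all $t_j$. Let $\Gamma'$ be
generated by the $t_j$. Then neither of the following holds.
\begin{enumerate}
\item $\Gamma'=\Gamma$ has rank one, and no string that uses the first pair is
equal to $\Gamma$.
\item $\Gamma'$ has rank at least two and $\Gamma'+\gen g=\Gamma$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
In the first case, every element on which $\mu$ is large is a sum of the $t_j$
in which $t_1$ occurs. This applies to $\pm v_\nu$, and the resulting periodic
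string contradicts Lemma~\ref{le:glynn}.

In the second case, we first find linearly independent sums $t,t'$ of the $t_j$
such that $\Gamma/\gen{t,t'}$ has cyclic torsion. Let $d$ be the rank of
$\Gamma$. For a prime $p$, the dimension of $\Gamma/p\Gamma$ is $d+1$ if
$\Gamma$ has $p$-torsion and $d$ otherwise. It suffices that $t\notin p\Gamma$
for all $p$, and that $t,t'$ are independent modulo $p\Gamma$ for the primes of
the first kind. For each $p$ this can be achieved in $\Gamma'$, whose image in
$\Gamma/p\Gamma$ has codimension at most one. For all but finitely many $p$, the
condition is just $t\notin p\Gamma'$. Since $\Gamma'$ has rank at least two, the
usual sieve for primitive lattice points gives such $t,t'$ in any translate of
an open cone. In a suitable such translate, all points of $\Gamma'$ are sums of
the $t_j$.

By concatenation we get two pairs $(B,t)$ and $(B',t')$ whose strings are closed.
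Choose a finite set $W$ such that each of these strings $I$, together with the
support of $c_I$, lies in $\bigcup(x_n+W)$.

The group $\Gamma/\gen{t,t'}$ has an injective character with values in $\R/\Z$.
View it as a character of $\Gamma$ and perturb it slightly. We obtain a
character $\xi$ with $\xi(t)=\alpha$ and $\xi(t')=-\alpha'$, where
$\alpha,\alpha'>0$ and $\alpha+\alpha'<1/(2|W|)$, such that for all $f\in W-W$:
\begin{itemize}
\item if $f\notin\gen{t,t'}$ then $\xi(f)$ is at distance greater than
$\alpha+\alpha'$ from $0$;
\item if $f=it+i't'$ then $|i\alpha-i'\alpha'|<1/2$.
\end{itemize}
These conditions are open. The characters trivial on $L_\nu$ become
equidistributed, since the average of their values at any fixed $x\neq0$, taken
on the unit circle, is eventually zero. So we may assume that $\xi(L_\nu)=0$.

Let $X=\{x:\xi(x)\in[-\alpha',\alpha)\}$, and read $\xi$ on $X$ as a real
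number. Permute $X$ by adding $t$ when $\xi(x)<0$ and $t'$ otherwise. Each orbit
is the sequence of base points of a string. Suppose that $x,x'\in X$ and
$x'-x\in W-W$. Then $x'=x+it+i't'$ and $\xi(x')=\xi(x)+i\alpha-i'\alpha'$. The
point $i+i'$ steps after $x$ in its orbit is $x+jt+j't'$ with $j+j'=i+i'$. Its
value of $\xi$ differs from $\xi(x')$ by $(j-i)(\alpha+\alpha')$, so $j=i$.
Thus $x$ and $x'$ are in the same orbit.

Hence the functions $c_I$ of different orbits have disjoint supports, and the
union of the strings is closed and $L_\nu$-invariant. Its image under $\xi$ lies
in $|W|$ arcs of total length less than $1/2$, so it misses a multiple of
$\alpha$. This contradicts Lemma~\ref{le:glynn}.
\end{IEEEproof}

For the rest of this section, let $w\geq2$, let $\mu:\Gamma\to\R$ be a
homomorphism positive on $E$, and let $M$ be a digit with maximal $\mu(M)$.

\begin{definition}
A \emph{block} is a pair $(B,t)$, with $B$ finite and $0\in B$, such that
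$(B\setminus\{0\})\cup\{t\}\subset kB$ and
\[0<\mu(y)\leq\mu(t)\ \text{ for }y\in kB,\qquad
\mu(x)<\mu(t)\ \text{ for }x\in B\enspace.\]
The element $t$ is its \emph{exit}.
\end{definition}

\begin{lemma}
\label{le:chi}
In a limit triple, there are a prime $p$ and a nonzero homomorphism
$\chi:\Gamma\to\Z_p$ that vanishes on the exits of all blocks.
\end{lemma}

\begin{IEEEproof}
In a string of blocks, the sets $x_n+B_{j_n}$ are disjoint, and so are the sets
$x_n+kB_{j_n}$. Therefore, the string is closed. If it uses the block
$(\{0\},M)$ at $x_n$ then it misses $x_n+e$ for every digit $e\neq M$. By
Lemma~\ref{le:close}, the exits generate a proper subgroup of $\Gamma$.
\end{IEEEproof}

Given such a $\chi$ in any triple, call $x$ \emph{good} if $\chi(x)=0$ and
\emph{bad} otherwise. Note that $M$ is good.

\begin{lemma}
\label{le:bad}
Some digit is bad.
\end{lemma}

\begin{IEEEproof}
Otherwise, $g$ is bad. Take a digit $e\neq M$. Put $I=\{0,e\}$ if $E$ meets
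$e+E$, and $I=\{0,e,M\}$ otherwise. Every position receives at most two chips,
some position receives two, and the nonzero points of $I$ receive one. All these
positions are good, so the carries land on vacant bad positions. Let $y$ be one
of the latter with maximal $\mu(y)$.

Add the points $-nM,\dots,-M$ and $y,y+M,\dots,y+nM$. Their chips cause no
further carry. For large $n$, the translate of the resulting set by $nM$ is a
block with the bad exit $y+(2n+1)M$.
\end{IEEEproof}

Put $H=\gen{M,g}$. A row, or a coset of $H$, is \emph{full} if all its elements
$x$ with $0<\mu(x)\leq\mu(M)$ are digits. A full coset can exist only if $H$ has
rank one. The chips of the progression $\Z M$ are distinct and occupy every
position of a full coset. In any other coset, they leave infinitely many
vacancies in both directions of each row. There, finitely many additional chips
change only finitely many positions, and we say that they are \emph{absorbed}.

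\section{Triples with Positive Digits}
\label{sec:pos}
In this section, $(\Gamma,g,E)$ is any triple with $w\geq2$, the homomorphism
$\mu=\lambda$ is positive on $E$ \emph{and on $g$}, and $\chi\neq0$ vanishes on
all exits. We call $\lambda(x)$ the \emph{level} of $x$. The words ``above'' and
``below'' refer to strict inequality of levels.

A finite set $I$ is \emph{legal} if $0\in I$ and $I\setminus\{0\}\subset kI$,
with all other points of $I$ above $0$. A \emph{top} of $I$ is an element of
$kI$ of maximal level. A legal set with any of its tops is a block, so
\emph{all tops of legal sets are good}.

An element $x\in kI\setminus I$ is \emph{live} if no point of $I$ is above it.
Then $I\cup\{x\}$ is legal. The elements of $kI$ above $x$ are the \emph{strays}
of $x$. If no stray is above $x+M$ then adding $x$ produces nothing above
$x+M+g$.

The \emph{run} from a live $x$ consists in adding $x,x+M,x+2M,\dots$ in turn. It
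\emph{breaks} if one of these points is not live when its turn comes. This
cannot happen unless $x$ has a stray in $x+H$. Consider a long unbroken run with
last point $x'$. Strays are absorbed unless they lie in $x+C$ with $C$ full. So
above $x'$, the occupied positions are those of $x'+E$, except in the rows of
such cosets that contained a stray. In each of these rows, the carry has cleared
the chips and has left a single one at the first position above $x'+M$. We call
it a \emph{rider}.

\subsection{The Case When $g$ Is Bad}
\begin{proposition}
\label{pr:gbad}
If $\chi(g)\neq0$ then $E=\{g,2g\}$ and $p=2$.
\end{proposition}

\begin{IEEEproof}
Normalize $\lambda(g)=1$ and use induction on $w$. Let $\Gamma_0$ be a subgroup
containing $g$ and let $(B,t)$ be a block for the digit set
$E_0=E\cap\Gamma_0$. The sets $I_n=B+[0,n]t$ are legal for $E$, since carries
do not leave cosets of $\Gamma_0$. The sets $I_n-nt$ increase with $n$. Hence
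their functions $c$ stabilize on the finitely many positions of positive level
where they can be nonzero. So for large $n$, the tops of $I_{n+1}$ are those of
$I_n$ shifted by $t$, and $t$ is good. By induction,
\begin{equation}
\label{eq:sub}
2\leq|E_0|<w\quad\text{implies}\quad E_0=\{g,2g\},\ p=2\enspace.
\end{equation}
Taking $\Gamma_0=H$ leaves three cases.

\emph{Case 1: $E\cap H=\{M\}$.} The coset $H$ is not full, since otherwise
$g\in\gen M$ would be good. Suppose that another coset $C$ is full. Then the
sets $\{0\}\cup\{y\in C:0<\lambda(y)\leq n\}$ are legal, because each such $y$
receives exactly one chip and there is no carry in $C$. The value of each row
has the form $a2^n+b$ with $a,b$ independent of $n$. So the tops eventually move
by $g$ when $n$ increases by one, which is impossible.

Thus no coset is full. The run from any digit $e$ does not break, since its
chips in $e+H$ are all above $M$. It ends without riders, so $e$ is good. This
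contradicts Lemma~\ref{le:bad}.

\emph{Case 2: $M=2g$, $E\cap\gen g=\{g,2g\}$ and $p=2$.} Suppose that there are
other digits. We claim that a live $x$ with no stray in its own row is good.
Starting at $x$, repeat the set $\{0,g\}$ with period $4g$. This is legal, since
$6\cdot3=2+2^4$. In each period, every other row receives one of the four-bit
numbers $0,3,6,9$. Each of these contains a zero, so all strays are absorbed and
$x+4ng$ is a top for large $n$. The claim follows.

If a row contained a single digit $e$ then the claim, applied to $\{0\}$ and to
$\{0,g\}$, would make both $e$ and $e+g$ good. So $E=F\cup(F+g)$, where the
elements of $F$ are bad and have levels in $(0,1]$. Let $a$ be lowest in $F$ and
let $b\in F$. The point $a$ puts chips at $a+b$ and at the bad position $a+b+g$.
By the claim for $\{0,a\}$, this row must contain digits. Comparing levels and
values of $\chi$ gives $a+b-g\in F$. Taking $b=a$ shows that $\lambda(a)=1$, so
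every element of $F$ is lowest. Hence $F-g$ is a finite subgroup. For
$a\in F\setminus\{g\}$, the set $\{0,g,a,2g\}$ is legal and gives each occupied
row the value $6(1+2+2+4)=54$. Its top $5g$ is bad, a contradiction.

\emph{Case 3: $E\subset H$.} Let $e$ be a highest bad digit. We distinguish
three possibilities.

(a) $\lambda(M)\leq1$. Every $s\in E\cap(e+E)$ is above $e$ and so is good. Its
carry lands on the vacant bad position $s+g$ above $e+M$. So $\{0,e\}$ has a
bad top, either some $s+g$ or $e+M$.

(b) $\lambda(M)>1$ and the row of $M$ is full. It has $n\geq2$ digits. If
$g\notin E$ then $\{0,M-g,M\}$ is legal. Above $M-g$, a row with $n'$ positions
up to the level of $2M-g$ has value at most $3(2^{n'}-1)+1<2^{n'+2}$. The row of
$2M$ has value at least $3(2^n-1)>2^{n+1}$. Hence the bad position $2M+g$ is a
top.

So $g\in E$. It is not the only digit in $\gen g$, since it would then be the
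exit of a block for $E\cap\gen g$. If $E\not\subset\gen g$ then (\ref{eq:sub})
gives $E\cap\gen g=\{g,2g\}$ and $p=2$. If $E\subset\gen g$ then $E=[1,n]g$, and
$\{0,g\}$ has the top $M+2g$. In both cases, $2g\in E$ and $p=2$. The legal set
$\{0,2g\}$ multiplies each row by $5$. For $n\geq3$ we have $5(2^n-1)>2^{n+2}$,
which gives the bad top $M+3g$. Hence $n=2$, the digit $2g$ is a highest one, and
Case~2 shows that $E=\{g,2g\}$.

(c) $\lambda(M)>1$ and the row of $M$ is not full. Let $x$ be a bad live point
whose strays are all below $x+M$. There is no full coset, so the run from $x$
must break. After the first step, all strays are at most $1$ above the current
point. Such strays cannot send a carry through the row of $M$, as it is not
full. So the run breaks at the first step: a carry enters $x+M$, and $x+M+g$ is
a top.

For the same reason $M-g\notin E$, since it would be a bad live point of $\{0\}$
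whose strays are at most $1$ above it. Therefore, for every $x$ as above,
\begin{equation}
\label{eq:stray}
x+M-g\ \text{is a stray of $x$ and receives a carry.}
\end{equation}
In particular, bad digits have level at most $1$. For $x=e$, both $e+M-g$ and
$e+M+g$ are good, so $p=2$. The position $e+M-2g$ sends a carry. It is bad, so it
is not a stray. Hence it lies in $e+E$ and itself receives a carry. Thus
$M-2g\in E$ and $\lambda(M)>3$.

Add $x=M-2g$ to $\{0\}$. If this causes no carry, add $x=M$ next. In either
case, $x$ and its strays are good, and some stray $s$ lies in $x+E$ (in the
second case, $s=2M-2g$). For each such $s$, the position $s+g$ is bad and more
than $1$ above $x$, so it is vacant and keeps the carry. Let $y$ be a highest of
these positions. It is bad and live, and none of its strays is above $x+M$. But
$x+M$ is below $y+M-g$, which contradicts (\ref{eq:stray}) for $y$.
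\end{IEEEproof}

\subsection{The Case When $g$ Is Good}
\begin{proposition}
\label{pr:ggood}
If $\chi(g)=0$ then $\Gamma\cong\Z$ and $(g,E)$ is one of
\[(w,[1,w]),\qquad(4,\{1,2\}),\qquad(2,\{1,3,4\})\enspace.\]
\end{proposition}

\begin{IEEEproof}
Now all of $H$ is good. A \emph{state} is a legal set that ends with a long
unbroken run. We describe it by its last point $x$ and by the set $R$ of the
cosets $C$ of $H$ such that $x+C$ contains a rider. We have $H\notin R$, and
lengthening the run changes neither $R$ nor $x+H$.

The run from a highest bad digit has only good strays. It gives a state $S_0$ in
which $x$ is bad and all riders are good. Since $x+M$ cannot be a top, riders
exist. So there is a full coset other than $H$, and $H$ has rank one.

Write $\lambda(H)=D\Z$ with $D>0$. Let the \emph{height} $\hgt(C)\in(0,D]$ of a
coset be its least positive level. A rider in $x+C$ exceeds the level of $x+M$
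by an amount in $(0,\lambda(g)]$ that is congruent to $\hgt(C)$ modulo $D$. Each
further step of the run lowers this amount by $\lambda(M)$ modulo $\lambda(g)$,
so it takes the value $\lambda(g)-D+\hgt(C)$ at some step. If $C$ has maximal
height in $R$ then the rider is a top at that moment. Thus, in every state,
\begin{equation}
\label{eq:state}
\begin{array}{l}
x\text{ is good if }R=\emptyset,\text{ and}\\
x+C\text{ is good if $C$ has maximal height in }R.
\end{array}
\end{equation}

\emph{Step 1: $M$ is the only highest digit.} Let $M'$ be another one. In $S_0$,
the bad points $x+M$ and $x+M'$ are live. Add both. Above them, a row with $n'$
positions up to the level of $x+2M$ has value at most
$2(2^{n'}-1)+1<2^{n'+1}$. The two chips at $x+M+M'$ therefore produce the bad
top $x+M+M'+g$.

Let $M-\delta$ be a highest among the other digits. Every full coset $C\neq H$
contains a digit of level $\lambda(M)-D+\hgt(C)$, so
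\begin{equation}
\label{eq:ht}
\hgt(C)\leq D-\lambda(\delta)=\hgt(H-\delta)\enspace.
\end{equation}
In a state with $H-\delta\notin R$, the point $x+M-\delta$ is live, and its
strays are $x+M$ and the riders. Call the run from this point a \emph{shift}. It
replaces $x$ by $x-\delta$ modulo $H$, and it replaces $R$ by
\[\{C+\delta:\ C\in R\cup\{H\},\ C+\delta\text{ is full}\}\enspace.\]
After $i$ shifts, the cosets descending from the initial $R$ have height greater
than $i\lambda(\delta)$. The others are of the form $H+j\delta$, of height
$j\lambda(\delta)$, with $1\leq j\leq i$.

\emph{Step 2: $\delta$ is bad.} Suppose that it is good, and shift repeatedly
from $S_0$. The cosets descending from the initial $R$ are bad, so they differ
from $H-\delta$. While one of them survives, the other cosets are lower and also
differ from $H-\delta$ by (\ref{eq:ht}). So we can shift until none survives.
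Then $x$ is bad and all cosets in $R$ are good, contrary to (\ref{eq:state}).

\emph{Step 3: the multiples of $\delta$.} Start from the run from $M$, where
$R=\emptyset$. After $i$ shifts, we have $x\in H-i\delta$ and
$R=\{H+\delta,\dots,H+i\delta\}$. Indeed, if $H+i\delta$ were the first of these
cosets that is not full then (\ref{eq:state}) would make $-\delta$ good. By
(\ref{eq:ht}), the process stops, and it stops when $H+i\delta=H-\delta$. Hence
there is $h\geq2$ such that $h\delta\in H$, $D=h\lambda(\delta)$, and the cosets
$H+j\delta$ with $0<j<h$ are full.

\emph{Step 4: $\Gamma$ is equal to $H'=\gen{H,\delta}$.} Let $y$ be live with no
stray in $y+H'$. Run from $y$ and shift $h-1$ times. The initial cosets of $R$
lie outside $H'$, so they never prevent a shift, and by (\ref{eq:ht}) they do not
survive. Then (\ref{eq:state}) shows that $y$ is good. If some coset of $H'$
other than $H'$ contains digits, let $y$ be a highest of them. The preceding
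argument applies to $y$ in $\{0\}$ and to $y+M-\delta$ in $\{0,M-\delta\}$. So
$\delta$ is good, a contradiction.

Normalize $\lambda(\delta)=1$ and put $r=\lambda(g)$. All levels are now
integers, $p$ divides $D$, and an element is good exactly when $p$ divides its
level. The subgroup $H$ consists of the elements of level divisible by $D$.
Every element outside $H$ with level in $[1,\lambda(M)]$ is a digit.

\emph{Step 5: $M$ is the only digit in its row.} Otherwise, the point $\delta$
puts chips at $M+\delta$ and at a lower position of the same row, which is
full. The carry gives $\{0,\delta\}$ the bad top $M+\delta+g$.

\emph{Step 6: $H=\gen g$.} Then $\Gamma=\Z$, $M=nr$, and $E$ is $[1,M]$ without
$r,2r,\dots,(n-1)r$. If $n=1$ then $(g,E)=(w,[1,w])$. If $n\geq2$ and $r\geq3$
then $\{0,2\}$ has a carry through the row of $1$ but none in the row of $2$, so
its top $M+r+1$ is bad. If $n\geq3$ and $r=2$ then $\{0,1,4\}$ is legal and has
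the bad top $M+5$. This leaves $n=r=2$, that is, $(g,E)=(2,\{1,3,4\})$.

\emph{Step 7: $H\neq\gen g$.} Let $l\geq2$ be the order of $M$ modulo $g$. The
state after the first shift in Step~3 has a single rider $z\in H$. Put
$y=x+M-(D-1)\delta\in H$, and choose the length of the run so that
$z-y\equiv-M$ modulo $g$. Then $y$ is live. Its only stray in $H$ is $z$, which
is the first position of its row above $y$.

The stray $x+M$ lies in $y+H-\delta$. So if the run from $y$ did not break,
(\ref{eq:state}) would make $y-\delta$ good. Hence the carry from $z$ travels
along its row as far as $y+(l-1)M$. This means that the rows of
$-M,\dots,-(l-1)M$ are full. These are all the rows of $H$ except $\gen g$. By
Step~5 we get $\lambda(M)\leq r$, and every element with level in
$[1,\lambda(M)]$, except possibly $g$, is a digit.

Suppose that $\Gamma$ has torsion. By Step~1, the only elements of level
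$\lambda(M)$ are then $M$ and $g$. Add $\delta$, $g$ and $g+\delta$ to $\{0\}$ in
turn. After the first addition, the positions $g$, $M+\delta$ and $M+g$ are
occupied. After the second, $g+\delta$ and $M+\delta+g$ are occupied and the top
is $M+2g$. The third gives the bad top $M+\delta+2g$.

So $\Gamma=\Z$ and $E=[1,M]$ with $2\leq M<r$. Above its last point, the legal
set $\{0,1,M+1\}$ has chips on $[M+2,2M+1]$ and on $[r+2,r+M]$. If $r<2M$ then
these intervals meet and the top $2M+r+1$ is bad. If $r>2M$ then adding $M+2$
gives the same bad top. If $r=2M$ then adding $M+2$ gives the top $4M+2$, so
$p=2$. For $M>2$, adding $M+3$ instead gives the bad top $4M+3$. This leaves
$(g,E)=(4,\{1,2\})$.
\end{IEEEproof}

\section{The Remaining Limit Triples}
\label{sec:neg}
In this section, $(\Gamma,g,E)$ is a limit triple with $w\geq2$ such that no
homomorphism to $\R$ is positive on both $E$ and $g$. Levels refer to a
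homomorphism $\lambda$ with $\lambda(g)=1$. Let $h(\lambda)\leq0$ be the least
level of a digit.

In fact, $h(\lambda)<0$. By Gordan's theorem, some nonempty sum of digits and
copies of $g$ is zero. If $h(\lambda)=0$ then this sum involves only digits of
level $0$. Take a shortest zero sum of such digits. Each of its partial sums
receives exactly one chip from the set of partial sums, and there are no chips
at negative levels. This finite closed set contradicts Lemma~\ref{le:glynn}.

\begin{lemma}
\label{le:parity}
Let $I$ be finite, $x\in I$ and $I\setminus\{x\}\subset kI$. Suppose that
$y\notin I$ puts a chip at $x$, and that $z-sg\in y+E$ with $z\in I$ and
$s\in\N$ only if $z=x$ and $s=0$. Then $I\subset k(I\cup\{y\})$.
\end{lemma}

\begin{IEEEproof}
Since $I$ is not closed, $c_I(x)$ is even. Adding $y$ increases it by one and
does not change $c_I$ at the other points of $I$.
\end{IEEEproof}

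\begin{proposition}
\label{pr:rank}
The group $\Gamma$ has rank one.
\end{proposition}

\begin{IEEEproof}
Otherwise, $h$ is a nonconstant piecewise affine function on the affine space of
all $\lambda$. Being negative, it is not affine. So for some $\lambda$ there are
two linearly independent lowest digits $a$ and $a'$. Let $f$ run over the digits
that are lowest among the digits in their coset of $\gen{a,g}$. For a large
integer $K$, take the pairs
\[(\{0\},a)\quad\text{and}\quad([0,K]a,\ Ka+f)\enspace.\]
Their strings are paths whose steps are $a$ or some $f$, and any two steps
different from $a$ are separated by at least $K$ steps $a$.

Suppose that a sum of consecutive steps lies in $E+sg$ with $s\in\N$. It cannot
include two steps different from $a$, since its level would then be less than
$\lambda(a)$. So it is $f+ia$, and the choice of $f$ forces $i=s=0$. It follows
that the points of the path are distinct and that Lemma~\ref{le:parity} applies
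when a finite segment is extended backwards by one point. By induction, every
point of a segment $I$ except the first lies in $kI$. So all these strings are
closed. The elements $a$ and $Ka+f$ have negative levels. They generate a group
that contains $a$ and $a'$ and maps onto $\Gamma/\gen g$. This contradicts
Lemma~\ref{le:close}.
\end{IEEEproof}

Now $\lambda$ is unique. Write $h=h(\lambda)$ and
$\kappa=\sum_{e\in E}2^{\lambda(e)}$. We need the following case of Hrushovski's
theorem \cite{Hr04}, \cite[Theorem~0.1]{Va18}. Let $X$ be an irreducible variety
over $\overline\F_2$ that is defined over $\F_{2^n}$, and let $\sigma$ be a
dominant rational self-map of $X$. Then for every sufficiently large $\theta$,
there is a point at which $\sigma$ is defined and agrees with the
$2^{n\theta}$-power Frobenius map.

\begin{lemma}
\label{le:kappa}
We have $\kappa<1$.
\end{lemma}

\begin{IEEEproof}
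Let $A$ be the group ring $\Z[\Gamma]$ modulo the relation $[g]=2$, and put
$k=\sum_{e\in E}[e]\in A$. Every element of $A$ is a difference of two sums
$\sum_{x\in I}[x]$, so a nonzero element has a nonzero image modulo $2^{m_\nu}-1$
for large $\nu$. Since $k_\nu-1$ is a unit, $k-1$ is not a zero divisor, and it
is invertible in the finite-dimensional algebra $A\otimes\mathbb Q$. The
homomorphism $[x]\mapsto2^{\lambda(x)}$ shows that $\kappa\neq1$. Suppose that
$\kappa>1$.

Let $r$ be the number of rows. Take variables $s_x$ for $x\in\Gamma$ subject
only to $s_{x+g}=s_x^2$. They generate over $\overline\F_2$ a perfect field $K'$
of transcendence degree $r$. Put $z_x=1+s_x$ and
\[u_x=\Big(1+\prod_{e\in E}s_{x+e}\Big)\Big/(1+s_x),\qquad
K=\overline\F_2(u_x:x\in\Gamma)\enspace.\]
Consider two monomial valuations of $K'$. The first is monomial in the $s_x$,
with weights $-2^{\lambda(x)}/(\kappa-1)$. The second is monomial in the $z_x$,
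with weights $2^{\lambda(x)}/(1-2^h)$. They are inequivalent, and both give
$u_x$ the value $-2^{\lambda(x)}$. The initial forms of $u_x$ are, respectively,
\[\frac1{s_x}\prod_{e\in E}s_{x+e}\qquad\text{and}\qquad
\frac1{z_x}\sum_{e\in E,\ \lambda(e)=h}z_{x+e}\enspace.\]

In both cases, the initial forms for $r$ representatives of the rows are
algebraically independent. In the first case, this holds because $k-1$ is not a
zero divisor. In the second, let $K_0$ be generated by the initial forms and let
$U_c$ be the $K_0$-span of the finitely many $z_x$ of level $c$. Then
$U_c\subset U_{c+h}$. Choose a positive integer $b$ that is a multiple of $-h$.
For $x$ of level $c$ we get $z_x^{2^b}\in U_{c+b}\subset U_c$. Hence all $z_x$
are algebraic over $K_0$, as required. Consequently, $K'/K$ is finite and
separable, and the two valuations have the same restriction to $K$.

Let $v=v_\nu$ have positive level, and let $\Phi$ be the
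$\overline\F_2$-automorphism $s_x\mapsto s_{x+v}$. It preserves $K$ and both
valuation rings. Let $\Omega$ be the Galois closure of $K'/K$, and fix a
valuation ring of $\Omega$ over the common restriction. The extensions $\Phi'$ of
$\Phi|_K$ to $\Omega$ that preserve this ring form a coset of its decomposition
group. They act on the $K$-embeddings $\iota:K'\to\Omega$ by
$\iota\mapsto\Phi'\iota\Phi^{-1}$. Our two valuations correspond to two orbits of
the decomposition group, each stable under the coset. On each such orbit, the
elements of the coset have one fixed point on average. So some $\Phi'$ fixes two
distinct embeddings $\iota$ and $\iota'$.

Identify affine $2r$-space with the pairs of families $(a_x),(a'_x)$ that satisfy
$a_{x+g}=a_x^2$ and $a'_{x+g}=a_x'^{\,2}$. Let $\sigma_y$ shift the indices by
$y$. This is a homeomorphism, and it is a polynomial map when $\lambda(y)$ is
large. Let $V$ be the irreducible variety over $\overline\F_2$ with generic point
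$(\iota s_x,\iota's_x)$. Then $\sigma_v(V)=V$, because $\sigma_v$ and $\Phi'$
agree at this point.

There are only finitely many possible $V$, independently of $\nu$, and all are
defined over some $\F_{2^n}$. Write $v=\theta ng-v_0$, where $v_0$ lies in a
fixed finite set of elements of large level. Then $\theta\to\infty$ with $\nu$,
and $\sigma_{v_0}$ maps $V$ onto $V$. Apply Hrushovski's theorem to the open part
of $V$ where $a\neq a'$ and no coordinate is $1$. For large $\nu$, it gives a
point at which $\sigma_{v_0}$ and $\sigma_{\theta ng}$ agree. This point is fixed
by $\sigma_v$. Hence $a_0\in\F_{2^{m_\nu}}$ and $a_x=a_0^{2^{\varphi_\nu(x)}}$,
and likewise for $a'$. Since $\iota u_0=\iota'u_0$, the map (\ref{eq:slope}) takes
the same value at the distinct points $a_0$ and $a'_0$. This is a contradiction.
\end{IEEEproof}

\begin{proposition}
\label{pr:neg}
We have $E=\{-g,-2g,\dots,-wg\}$.
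\end{proposition}

\begin{IEEEproof}
Assume the contrary. By Lemma~\ref{le:kappa}, all digits have negative levels.
So Section~\ref{sec:strings} applies with $\mu=-\lambda$ and with $M$ a lowest
digit. Take $\chi$ from Lemma~\ref{le:chi}. Since $w\geq2$ and $\kappa<1$, we
have $h<-1$.

No coset of $H$ is full. Indeed, if $\lambda(H)\neq\Z$ then a full coset has two
digits with levels in $[-1,0)$, which gives $\kappa\geq1$. If $\lambda(H)=\Z$
then a full coset has a digit with level in $[-i,-i+1)$ for each $i\in[1,-h]$.
These digits contribute at least $1-2^h$ to $\kappa$, so there are no others.
The coset is then $H$ itself, and $E$ is the excluded set.

We claim that $x$ is good if $\lambda(x)<0$ and $x\in k\{0,x\}$. Add the points
$-M,-2M,\dots,-nM$ to $\{0,x\}$. By Lemma~\ref{le:parity}, all points of the
resulting set $I$ except $-nM$ lie in $kI$. For large $n$, the carries from
$\{0,x\}$ are absorbed, so $kI$ lies below $-nM$. Hence $I+nM$ is a block with
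exit $x+(n+1)M$, and the claim follows.

Define
\[\psi(x)=\sum_{i\in\N,\ x-ig\in E}2^{-i}\in[0,2),\qquad
\beta=\psi(0)<1\enspace.\]
Then $x$ is a digit exactly when $\psi(x)\geq1$, and
$\psi(x-g)\equiv2\psi(x)$ modulo $2$. Also
$c_{\{0,x\}}(x)=\lfloor\psi(x)+\beta\rfloor$. From now on, $x$ has negative
level. The claim says that
\begin{equation}
\label{eq:psi}
\psi(x)<1-\beta\quad\text{or}\quad\psi(x)\geq2-\beta\quad
\text{for every bad }x\enspace.
\end{equation}
The lowest digit of each row has $\psi=1$ and so is good. Since $\chi\neq0$, it
follows that $g$ is bad. Thus one of any two consecutive positions in a row is
bad. As $\beta$ is a dyadic fraction, there are three cases.

\emph{Case 1: $\beta<1/3$.} By Lemma~\ref{le:bad} and (\ref{eq:psi}), there is a
bad $x$ with $\psi(x)=2-\varepsilon$ and $0<\varepsilon\leq\beta$. Take a lowest
one. The values of $\psi$ at $x-g$ and $x-2g$ are $2-2\varepsilon$ and
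$2-4\varepsilon$, and both exceed $1-\beta$. One of these positions is bad, so
(\ref{eq:psi}) contradicts the choice of $x$.

\emph{Case 2: $1/3<\beta<2/3$.} The bad element $-g$ has $\psi(-g)=2\beta$,
contrary to (\ref{eq:psi}).

\emph{Case 3: $\beta>2/3$.} Note that $4(1-\beta)<2-\beta$. No bad $x$ has
$0<\psi(x)<2-\beta$. Indeed, a lowest such $x$ would have $\psi(x)<1-\beta$, and
then $x-g$ or $x-2g$ would be a lower one.

Suppose that a row other than $\gen g$ contains digits, and let $x$ be its
position with level in $[-1,0)$. This row contributes $2^{\lambda(x)}\psi(x)$ to
$\kappa$, so $0<\psi(x)<2(1-\beta)$. Then both $\psi(x)$ and $\psi(x-g)$ lie in
$(0,2-\beta)$, which we have just excluded.

Hence $\Gamma=\gen g$ and $k_\nu\equiv\beta$. The o-exponents $1-k_\nu$ define a
limit triple whose digits are those of the dyadic fraction $1-\beta<1/3$. By
Case~1, this fraction has only one digit. So $\beta=1-2^{-w}$, and $E$ is the
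excluded set.
\end{IEEEproof}

\section{o-Monomials of Fixed Algebraic Degree}
\label{sec:main}
\begin{theorem}
\label{th:main}
For every $w\geq2$, there is $m_0(w)$ with the following property. If
$m\geq m_0(w)$ then an exponent $k$ of weight $w$ is an o-exponent over
$\F_{2^m}$ if and only if it is one of the exponents 1)--5) of
Subsection~\ref{ssec:list}. In particular, $z^k$ then defines a translation,
Segre or Glynn hyperoval.
\end{theorem}

\begin{IEEEproof}
The listed exponents are o-exponents. Suppose that for infinitely many $m$ there
is an o-exponent of weight $w$ outside the list, and pass to a limit triple. If
some homomorphism is positive on $E$ and $g$, apply Lemma~\ref{le:chi} and
Propositions~\ref{pr:gbad} and~\ref{pr:ggood}. Otherwise, apply
Proposition~\ref{pr:neg}. In all cases, $\Gamma\cong\Z$ and $(g,E)$ is one of
\[\begin{array}{c}
(1,[-w,-1]),\qquad(w,[1,w]),\qquad(1,\{1,2\}),\\
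(4,\{1,2\}),\qquad(2,\{1,3,4\})\enspace.
\end{array}\]
Applying $\varphi_\nu$ and putting $i=\varphi_\nu(1)$, we see that $k_\nu$ has
the form 1)--5), respectively. In the first case, $1-k_\nu\equiv2^{-w}$ is an
o-exponent, so $\gcd(w,m_\nu)=1$. In the third case, $6$ is coprime to
$2^{m_\nu}-1$, so $m_\nu$ is odd. Thus $k_\nu$ is in the list, a contradiction.
\end{IEEEproof}

\begin{note}
For $w\geq4$, only 1) and 2) occur. So for large $m$, there are exactly two
o-exponents of weight $w$ if $\gcd(w,m)=1$ and none otherwise.
\end{note}

\begin{note}
Let $c\in\F_q^*$, let $k$ have weight $w\geq2$, and let $m\geq m_0(w)$. By
\cite{CaMe11}, the function $\Tr_m(cx^{q-k}y^k)$ is bent if and only if $k$ is
in the list. The corresponding univariate Niho bent functions are described in
\cite{BKCH}.
\end{note}

\begin{note}
A fixed integer $k$ has fixed weight. For large $m$, the only fixed integer of
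weight at least two in the list is $6$. So Theorem~\ref{th:main} contains the
result of \cite{HeMc12}. In this case the limit group is $\Z$ with $g=1$, and
Propositions~\ref{pr:gbad} and~\ref{pr:ggood} give a proof that uses no
algebraic geometry.
\end{note}

\section{Conclusions}
In each algebraic degree, at most finitely many o-monomials over all binary
fields lie outside the known families. Therefore, along any infinite sequence of
counterexamples to Glynn's conjecture, the weights of all six equivalent
exponents $k$, $1-k$, $1/k$, $1-1/k$, $1/(1-k)$ and $k/(k-1)$ tend to infinity.
Likewise, a new infinite family of Niho bent functions must come from
o-polynomials with several terms or from o-monomials of unbounded algebraic
degree. It remains open to bound $m_0(w)$ explicitly and to treat exponents
whose weight grows with $m$.

\end{document}
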